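\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bz}{B\mathbb{Z}/p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pc}[1]{{#1}^{\wedge}_{p}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cotor}{\operatorname{Cotor}}

\title[Cellular approximations of Noetherian spaces]{Cellular approximations of spaces with Noetherian cohomology}
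\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Carri\'on Santiago, Castellana and Gavira-Romero determined when the classifying space of a saturated fusion system is $BP$-cellular, for $P$ a finite $p$-group. We extend their criterion to every $p$-complete space with finite fundamental group, finitely generated mod $p$ cohomology and finite $p$-subgroups of bounded order, and we compute the $p$-completed cellularization of these spaces. We also obtain a criterion when $BP$ is replaced by any non-simply connected $p$-torsion space of the same class or, for $p=2$, by the classifying space of any fusion system over an abelian group.
\end{abstract}
\maketitle

\section*{Introduction}
A pointed space is \emph{$A$-cellular}, in the sense of Dror Farjoun \cite{Far} and Chach\'olski \cite{Cha}, if it can be assembled from $A$ by iterated pointed homotopy colimits. Every pointed space $X$ has a best $A$-cellular approximation $CW_A(X)\to X$. For $A=\bz$ and $X$ the classifying space of a finite group, this approximation is governed by strongly closed subgroups, by work of Flores--Scherer \cite{FS} and Flores--Foote \cite{FF}. Compact Lie groups and $p$-local compact groups are studied in \cite{CF} and \cite{CFG}.
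\medskip

Our starting point is the main theorem of Carri\'on Santiago, Castellana and Gavira-Romero \cite[Theorem 4.3]{CCG}. Let $\F$ be a saturated fusion system over $S$ and $P$ a finite $p$-group. They prove that $B\F$ is $BP$-cellular exactly when the strong closure $Cl_\F(P)$ of the homomorphic images of $P$ is all of $S$. They also compute $CW_{BP}(B\F)$ when $Cl_\F(P)$ is normal in $\F$. For a general space $A$ they give a sufficient condition for cellularity in terms of $H_1(A;\Z)$.
\medskip

We show that neither saturation nor a Sylow subgroup is needed: some finiteness properties of $B\F$ are enough. Call a space $X$ \emph{Noetherian} if it is connected and $p$-complete, $\pi_1X$ is finite, and $H^*(X;\Fp)$ is a finitely generated algebra. A \emph{subgroup} of $X$ is a map $BQ\to X$, with $Q$ a finite $p$-group, which is essential on every nontrivial cyclic subgroup of $Q$. We call $X$ \emph{bounded} if its subgroups have bounded order. Besides the spaces $B\F$, examples include the $p$-completed classifying spaces of $p$-perfect arithmetic groups.

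A \emph{strongly closed family} on $X$ is a natural choice of a subgroup $K(\varphi)\le Q$ for each map $\varphi\colon BQ\to X$ (Definition~\ref{d:family}). It is \emph{total} if $K(\varphi)=Q$ for all $\varphi$. We construct a quotient $X\to X/K$ by every such family (Theorem~\ref{t:quotient}). Let $Cl_X(A)$ be the smallest family with $K(\varphi)=Q$ whenever $\varphi$ factors through $A$. Our main result is the following.
\medskip

\noindent{\bf Theorem \ref{t:main}.}
{\it Let $X$ and $A$ be bounded Noetherian spaces. Assume that $A$ is $\bz$-acyclic and not simply connected, for instance $A=BP$ with $P\ne1$ a finite $p$-group.
\begin{enumerate}[(a)]
\item $X$ is $A$-cellular if and only if $X$ is $\bz$-acyclic and $Cl_X(A)$ is total.
\item There is a homotopy fiber sequence $\pc{CW_A(X)}\to X\to X/Cl_X(A)$.
\end{enumerate}}
\medskip

For $X=B\F$ and $A=BP$, part (a) is the theorem of \cite{CCG}, and part (b) requires no normality assumption. If the \emph{integral} cohomology ring is finitely generated, boundedness need not be assumed.
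\medskip

\noindent{\bf Corollary \ref{c:integral}.}
{\it Let $X$ be a connected nilpotent space of finite type such that the ring $H^*(X;\Z)$ is finitely generated, and let $P\neq 1$ be a finite $p$-group. Then $X$ is $BP$-cellular if and only if $X$ is $\bz$-acyclic and $Cl_X(BP)$ is total.}
\medskip

This fails without finite generation (Example~\ref{e:sharp}). We then weaken the assumptions on $A$. A space is \emph{$p$-torsion} if its reduced $\Z[1/p]$-homology vanishes.
\medskip

\noindent{\bf Theorem \ref{t:general}.}
{\it Let $X$ and $A$ be $p$-torsion bounded Noetherian spaces, with $A$ $(n-1)$-connected and $\pi_nA\neq1$. If $n>1$, assume that some suspension of $\bz$ is $A$-acyclic. Then $X$ is $A$-cellular if and only if the following hold.
\begin{enumerate}[(i)]
\item $X$ is $(n-1)$-connected, and $\pi_nX$ is generated by the images of $\pi_nA$ under pointed maps $A\to X$.
\item If $A$ is $\bz$-acyclic, then so is $X$, and $Cl_X(A)$ is total.
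\end{enumerate}}
\medskip

We verify the assumption for $A=B\E$ when $\E$ is a fusion system over a nontrivial abelian $p$-group $T$ and $\Hom(\Aut_\E(T),\Fp^\times)=1$. The last condition is automatic for $p=2$. As an application, the $2$-completed classifying spaces of all alternating groups are $(BA_4)^\wedge_2$-cellular. Two cases are not settled here. We do not know whether the assumption holds for every nontrivial $B\E$, and we do not treat unbounded Noetherian spaces.
\medskip

The strategy of computing the kernel, in the sense of Notbohm \cite{Not}, of Chach\'olski's fibration comes from \cite{FS,CCG}. To form quotients without a Sylow subgroup, we give $X$ a finite cell structure up to retract. This auxiliary step adapts the classical procedure of attaching equivariant cells one isotropy type at a time (see \cite{Oli}). It also uses Mather's product trick \cite{Mat}, and a comodule argument in the style of Broto--Henn \cite{BH}.
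\medskip

{\bf Outline of this paper.} Section~\ref{s:prelim} collects the facts on mapping spaces that we use. Cell structures are constructed in Section~\ref{s:cells}, and quotients in Section~\ref{s:quot}. The main theorem is proved in Section~\ref{s:main} and extended to other spaces $A$ in Section~\ref{s:other}. Section~\ref{s:ex} contains examples.

\section{The homotopy theory of Noetherian spaces}\label{s:prelim}
Throughout, $H^*$ denotes mod $p$ cohomology, $Q$ and $R$ are finite $p$-groups, and $V$ is an elementary abelian $p$-group. A space $Z$ is \emph{$A$-null} if $\map(A,Z)\simeq Z$ by evaluation. We write $P_A$ for nullification, and $W$ is \emph{$A$-acyclic} if $P_AW\simeq *$.

\begin{recollection}\label{r:basic}
\begin{enumerate}[(a)]
\item Spaces with finite fundamental group are $p$-good. Completion at $p$ preserves a fiber sequence of connected spaces if the fundamental group of the base is a finite $p$-group \cite[VII.5.1, II.5.1]{BK}.
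\item If $W$ is connected and $p$-torsion and $Z$ is nilpotent, then $\map_*(W,Z)\simeq\map_*(W,\pc Z)$ \cite[Theorem 1.5]{Mil}.
\item The class of $A$-acyclic spaces contains the $A$-cellular spaces, in particular $SP^\infty A$. It is closed under retracts, pointed homotopy colimits, and extensions by fibrations or cofibrations. If $W$ is $A$-acyclic, then $W\wedge B$ is $A\wedge B$-acyclic \cite{Far}.
\item $BQ$ is $\bz$-acyclic \cite[Lemma 6.13]{Dwy}, and $\bz$ is $BQ$-cellular if $Q\ne1$ \cite[Section 4]{CCG}. By (c), $\bz$ is therefore $A$-acyclic whenever $\pi_1A$ is a nontrivial finite $p$-group.
\end{enumerate}
\end{recollection}

\begin{defi}
A \emph{test space} is a connected, $p$-complete, $\Sigma\bz$-null space $Z$. The \emph{kernel} of $\varphi\colon BQ\to Z$ is $\ker\varphi=\{g\in Q\mid \varphi|_{B\langle g\rangle}\simeq *\}$, and $\varphi$ is \emph{injective} if $\ker\varphi=1$.
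\end{defi}

The next statement combines \cite[Proposition 2.4]{Not} with Zabrodsky's lemma \cite[Proposition 3.5]{Dwy}.

\begin{prop}\label{p:zab}
Let $Z$ be a test space. The kernel of a map $BQ\to Z$ is a normal subgroup of $Q$. For $N\trianglelefteq Q$, the map $\map(B(Q/N),Z)\to\map(BQ,Z)$ is an equivalence onto the components of those $\varphi$ with $N\le\ker\varphi$.
\end{prop}

The mapping spaces that occur below need not be $p$-good, so we regard them as pro-$p$ spaces \cite{Mor1,Mor2,Lur}. A \emph{pro-$p$ space} is a cofiltered system $E=\{E_i\}$ of spaces with finitely many components and finitely many nontrivial homotopy groups, all of them finite $p$-groups. Its cohomology is $H^*E=\operatorname{colim}H^*E_i$, and the usual first quadrant spectral sequences are obtained by passing to the colimit. A map from a space to $E$ is a map to $\operatorname{holim}E_i$. Equivalences are detected both by $H^*$ and by $\operatorname{holim}$.

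Pro-$p$ completion preserves cohomology and finite homotopy colimits. A connected $p$-complete space with finite fundamental group and cohomology of finite type is the homotopy limit of its pro-$p$ completion, and we identify the two. We put $E^{BQ}=\{\map(BQ,E_i)\}$. All group actions on such objects will come from the source, so Borel constructions can be formed levelwise.

\begin{recollection}\label{r:T}
Let $T_V$ be Lannes' functor, and let $\R$ be an unstable algebra that is finitely generated as an algebra.
\begin{enumerate}[(T1)]
\item For a map of pro-$p$ spaces $E'\to E$ we have $H^*(E^{BV},E'^{BV})\cong T_VH^*(E,E')$. Moreover, $[BV,E]$ is the set of maps of unstable algebras $H^*E\to H^*BV$ \cite{Mor1,Mor2}.
\item An unstable module $M$ is locally finite if and only if the natural map $M\to T_{\Z/p}M$ is an isomorphism \cite[Theorem 6.2.1]{Sch}.
\item The algebra $T_V\R$ is finitely generated \cite[\S1]{Hen}. If $\R$ is connected, the component of $T_V\R$ at the trivial map is $\R$ \cite{DW}. If $\R$ is infinite, some map of unstable algebras $\R\to H^*\bz$ is nonzero in positive degrees \cite{Sch}.
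\item An unstable $\R$-module $M$ that is finitely generated over $\R$ embeds in a finite product of modules $H^*BV\otimes T_V(M;\psi)^{<k}$. Here $T_V(M;\psi)$ is the component at a map $\psi\colon\R\to H^*BV$ \cite{HLS}, \cite[\S1]{Hen}. Consequently $a\in\R$ acts nilpotently on $M$ if $\psi(a)=0$ for all $\psi$ with $T_V(M;\psi)\neq0$.
\end{enumerate}
\end{recollection}

By (T1) and (T3), Noetherian spaces are test spaces. By (T1) and (T2), those with finite total cohomology are $\bz$-null. The following consequences are standard.

\begin{lemma}\label{l:maps}
\begin{enumerate}[(a)]
\item The functor $E\mapsto E^{BQ}$ preserves finite homotopy colimits of pro-$p$ spaces.
\item If the algebra $H^*E$ is finitely generated, so is $H^*E^{BQ}$. In particular $E^{BQ}$ has finitely many components.
\item Let $g\colon E'\to E$ be a map of pro-$p$ spaces with finitely generated cohomology algebras. If $g$ takes essential maps $\bz\to E'$ to essential maps, then $H^*E'$ is a finitely generated $H^*E$-module.
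\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) and (b) by induction on $|Q|$. Choose $Q'\le Q$ of index $p$, and put $C=Q/Q'$ and $F=E^{BQ'}$. Then $E^{BQ}=F^{hC}$, and $BC\times F^{hC}$ is the part of $(F_{hC})^{BC}$ lying over the component of the identity of $BC$. By (T1), $H^*BC\otimes H^*F^{hC}$ is a natural direct factor of $T_CH^*F_{hC}$, and the same holds for pairs.

A square is a homotopy pushout if and only if it induces an isomorphism on relative cohomology. This property passes from $F$ to $F_{hC}$, and hence to $F^{hC}$. This proves (a).

For (b), let $a\in H^*F$ have even degree. The elementary symmetric functions in the $C$-translates of $a$ lift to $H^*F_{hC}$, by the Evens norm of $1+a$. Hence the $E_2$-term of the Serre spectral sequence of $F_{hC}\to BC$ is a finite module over a finitely generated algebra of permanent cycles. So $H^*F_{hC}$ is finitely generated, and (T3) applies.

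For (c), suppose that the unstable algebra $H^*E'/(g^*H^{>0}E)$ is infinite. Then (T3) and (T1) give an essential map $\bz\to E'$ that becomes null in $E$. So this quotient is finite, and we conclude by Nakayama's lemma.
\end{proof}

\section{Cell structures on bounded Noetherian spaces}\label{s:cells}

\begin{defi}
Let $Y$ be a Noetherian space. Attach a cell $D^n\times BQ$, $n\ge0$, along a map $S^{n-1}\times BQ\to Y$ that is injective on each slice $\{s\}\times BQ$. Then attach finitely many ordinary cells. If the resulting space $Y^+$ is connected with finite fundamental group, we call $\pc{(Y^+)}$ an \emph{elementary extension} of $Y$. An \emph{orbicomplex} is a space obtained from a point by finitely many elementary extensions.
\end{defi}

The next lemma shows that each stage is again Noetherian. We regard ordinary cells, including the initial point, as cells with $Q=1$. The center of a cell gives a map $\chi\colon BQ\to Y$, which we also call a cell.

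\begin{lemma}\label{l:orbi}
Let $Y$ be an orbicomplex. Every map $BR\to Y$ is homotopic to $\chi\circ B\rho$ for some cell $\chi\colon BQ\to Y$ and some homomorphism $\rho\colon R\to Q$. All cells are injective, and $Y$ is a bounded Noetherian space.
\end{lemma}
\begin{proof}
Each $Y^+$ is $p$-good, so an elementary extension is an iterated pushout of pro-$p$ spaces. The first claim thus follows from Lemma~\ref{l:maps}(a).

If $|Q|$ divides $d$, let $c_d(Q)$ be the total mod $p$ Chern class of the free $\mathbb CQ$-module of complex dimension $d$. We construct, one cell at a time, a power $d$ of $p$ and a class $c\in\bigoplus_iH^{2i}Y$ such that $\chi^*c=c_d(Q)$ for every cell. We may always replace $(c,d)$ by $(c^p,pd)$.

Let $\alpha$ be the attaching map of a new cell $D^n\times BQ$, and arrange that $|Q|$ divides $d$. Each slice of $\alpha$ factors through an earlier cell by a monomorphism. Hence $\alpha^*c$ and $1\times c_d(Q)$ agree on every slice, and their difference has square zero. Their $p$-th powers are then equal, so $c^p$ extends as required by the Mayer--Vietoris sequence.

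The class $c_d(Q)$ restricts nontrivially to each subgroup of order $p$, so the cells are injective. By Venkov's theorem, $H^*BQ$ is finite over the Chern classes of a faithful representation. Therefore $H^*Y$ is finite over the subalgebra generated by the components of $c$. Finally, $Y$ is bounded by the first claim.
\end{proof}

The rest of this section proves the following converse.

\begin{theorem}\label{t:cells}
Every bounded Noetherian space is a homotopy retract of an orbicomplex.
\end{theorem}

A map $f\colon Y\to X$ of Noetherian spaces is \emph{injective} if it takes subgroups to subgroups. In that case $\ker(f\psi)=\ker\psi$ for all $\psi\colon BR\to Y$. Given $\varphi\colon BQ\to X$, let $I_X$ be the component of $\varphi$ in $X^{BQ}$, and let $I_Y$ be its preimage in $Y^{BQ}$. We say that $f$ is an \emph{equivalence at $\varphi$} if $I_Y\to I_X$ is an equivalence.

Let $\G$ be the simplicial group of self-equivalences of $BQ$. Its group of components is $\Out(Q)$, and its identity component is $BZ(Q)$. Let $\Gamma\le\Out(Q)$ be the stabilizer of the homotopy class of $\varphi$. For $U\le \Gamma$, the preimage $\G_U\le\G$ acts on $I_X$ and on $I_Y$.

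\begin{prop}\label{p:finite}
Let $f\colon Y\to X$ be an injective map of Noetherian spaces, and let $\varphi\colon BQ\to X$ be a subgroup. Assume that $f$ is an equivalence at all subgroups of order greater than $|Q|$. Then for every $p$-subgroup $U\le\Gamma$, the graded vector space
\[
N_U=H^*\bigl((I_X)_{h\G_U},(I_Y)_{h\G_U}\bigr)
\]
has finite total dimension.
\end{prop}
\begin{proof}
Put $C=\Z/p$, $L=B\G_U$, $W_X=(I_X)_{h\G_U}$ and $W_Y=(I_Y)_{h\G_U}$. Let $I$ be $I_X$ or a component of $I_Y$. Proposition~\ref{p:zab}, applied to $C\times Q$, shows that $I$ is $\Sigma BC$-null. It also shows that a map $BC\to I$ is null if its evaluation at the base point of $BQ$ is null. Therefore both $I_Y\to I_X$ and the orbit maps $o\colon BZ(Q)\to I$ preserve essential maps from $BC$.

\smallskip\noindent\emph{Step 1: $N_U$ is locally finite.}
A map $BC\to L$ classifies a fibration $BQ\to BR\to BC$. A lift to $W_X$ is a map $\psi\colon BR\to X$ whose restriction to $BQ$ lies in $I_X$. In particular $W_X^{BC}$ has finitely many components. If $\psi$ is not injective, then $R=\ker\psi\times Q$ and $\psi$ factors through $BQ$, so $BC\to W_X$ is null. Conversely, a null map gives a non-injective $\psi$. The same description holds for $Y$.

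The fiber of $W_Y^{BC}\to W_X^{BC}$ over an essential map is thus the fiber of $Y^{BR}\to X^{BR}$ over a subgroup of order $p|Q|$. It is contractible by hypothesis. As $f$ is injective, only null maps lie over null maps.

Next let $W$ be a component of $W_X$ or $W_Y$. We have $\pi_1\map_*(BC,L)=\Hom(C,Z(Q))$, and the higher homotopy groups vanish. The boundary map $\Hom(C,Z(Q))\to[BC,I]_*$ sends $\rho$ to $o\circ B\rho$, which is essential if $\rho\neq1$. The long exact sequence shows that the component of the constant map in $\map_*(BC,W)$ is contractible. So the null component of $W^{BC}$ is equivalent to $W$. By (T1) we obtain $T_CN_U\cong N_U$, and (T2) applies.

We record a consequence. Let $a\in H^*W_X$ have positive even degree, let $m\in N_U$, and let $\mathcal A$ be the Steenrod algebra. By the Cartan formula, $(\theta a)m$ lies in the finite dimensional space $\mathcal A(a\cdot\mathcal Am)$ for every $\theta\in\mathcal A$. In particular $a^{p^k}m=0$ for large $k$. Hence it suffices to show that $N_U$ is finitely generated over a finitely generated subalgebra of $H^*W_X$.

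\smallskip\noindent\emph{Step 2: the support of the relative cohomology.}
Put $\R=H^*I_X$, $M=H^*(I_X,I_Y)$, $H=H^*BZ(Q)$ and $J=\ker(o^*\colon\R\to H)$. By Lemma~\ref{l:maps}, the algebra $\R$ is finitely generated, and $M$ and $H$ are finitely generated $\R$-modules. We claim that $J^kM=0$ for some $k$.

Let $\psi\colon BV\to I_X$ satisfy $T_V(M;\psi^*)\ne0$. Then $f$ is not an equivalence at the adjoint $\Psi\colon B(V\times Q)\to X$. By Proposition~\ref{p:zab} and the hypothesis, $(V\times Q)/\ker\Psi$ has order $|Q|$. So $\Psi\simeq\varphi\circ B(\rho\cdot\mathrm{id}_Q)$ for some $\rho\colon V\to Z(Q)$. This means that $\psi\simeq o\circ B\rho$, and hence $\psi^*J=0$. The claim follows from (T4).

\smallskip\noindent\emph{Step 3: the case $U=1$.}
The action of $BZ(Q)$ gives compatible coactions $\mu$ of the Hopf algebra $H$ on $\R$ and on $M$. Decompose $Z(Q)$ into cyclic factors, with standard primitive classes $x_i\in H^1$ and $y_i\in H^2$. The image of $o^*$ is a subalgebra and a subcomodule of the cocommutative Hopf algebra $H$, so it is a Hopf subalgebra. As $H$ is finite over it, it contains all the $y_i^q$ for some power $q$ of $p$.

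Choose $z_i\in\R$ with $o^*z_i=y_i^q$. Then $\mu(z_i)-y_i^q\otimes1-1\otimes z_i$ lies in $H\otimes J$. Replace the $z_i$ by large $p$-power powers, and $q$ accordingly. Step 2 then gives
\begin{equation}\label{eq:hopf}
\mu(z_im)=(y_i^q\otimes1+1\otimes z_i)\,\mu(m)\qquad(m\in M).
\end{equation}
Let $B\subset H$ be the polynomial algebra on the $y_i^q$. Let $H_0$ be the span of the monomials $\prod x_i^{\varepsilon_i}y_i^{a_i}$ with $\varepsilon_i\le1$ and $a_i<q$. Then $H=B\otimes H_0$, both as coalgebras and as $B$-modules.

Let $B$ act on $M$ through the $z_i$. By \eqref{eq:hopf}, $M$ is a Hopf module over $B$, and the $H_0$-coaction is $B$-linear. The fundamental theorem of Hopf modules gives an isomorphism of $B\otimes H_0$-comodules $M\cong B\otimes M_0$. Here $M_0\cong M/\sum z_iM$ is finite, by Step 2.

Now consider the Rothenberg--Steenrod spectral sequence
\[
E_2=\Cotor_H(\Fp,M)\cong\Cotor_{H_0}(\Fp,M_0)\Longrightarrow N_1.
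\]
It is a module over the spectral sequence $\Cotor_H(\Fp,\Fp)\Rightarrow H^*K(Z(Q),2)$, which collapses by Cartan's computation. The dual of $H_0$ is a finite tensor product of exterior and truncated polynomial algebras. So $\Cotor_{H_0}(\Fp,\Fp)$ is a finitely generated algebra of permanent cycles, and $E_2$ is finite over it because $M_0$ is finite. Thus $N_1$ is finitely generated over a finitely generated subalgebra of $H^*K(Z(Q),2)$. By Step 1, it is finite.

Finally, for general $U$, the spectral sequence $H^*(U;N_1)\Rightarrow N_U$ shows that $N_U$ is finitely generated over $H^*BU$. Step 1 applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cells}]
Let $X$ be bounded Noetherian. By Lemma~\ref{l:maps}(b), it has finitely many subgroups up to homotopy and isomorphism of the source. We treat them in order of decreasing size. At each moment we have an orbicomplex $Y$ and a map $f\colon Y\to X$ that is injective, is an isomorphism on $\pi_1$, and is an equivalence at the subgroups already treated. We start with the $p$-completion of a finite presentation complex of $\pi_1X$.

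We allow ourselves to multiply $f$ by $\mathbb S=\pc{(S^3)}$. The product $Y\times\mathbb S$ is an orbicomplex: to $Y$ we attach, in order, the products of the cells of $Y$ with $D^3$. Since $\mathbb S^{BQ}\simeq\mathbb S$, the spaces $X\times\mathbb S$ and $X$ have the same subgroups, and the properties of $f$ are preserved.

Let $\varphi\colon BQ\to X$ be the next subgroup. Put $D_X=(I_X)_{hBZ(Q)}$ and $D_Y=(I_Y)_{hBZ(Q)}$. These carry actions of $\Gamma$. Let $C_*$ be the dual of the cochain complex of $(D_X,D_Y)$. By Proposition~\ref{p:finite}, $C_*$ has finite homology, and so do its homotopy orbits under a Sylow $p$-subgroup $U\le\Gamma$. Its minimal free resolution over $\Fp U$ is therefore finite, and so $C_*$ is a perfect complex over $\Fp\Gamma$. Multiplying by $\mathbb S$ replaces $C_*$ by $C_*\oplus C_*[3]$. Hence we may assume that $[C_*]=0$ in $K_0(\Fp\Gamma)$.

Suppose that $H_j(C_*)=0$ for $j<i$. Let $F$ be the fiber of $D_Y\to D_X$, which is also the fiber of $I_Y\to I_X$. A pro-$p$ group acting continuously on a nonzero discrete $\Fp$-vector space fixes a nonzero vector. So the relative Serre spectral sequence gives
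\[
\tilde H^{j-1}F=0\quad(j<i),\qquad H^i(D_X,D_Y)=(\tilde H^{i-1}F)^{\pi_1D_X}.
\]
By the Hurewicz theorem for pro-$p$ spaces, $H_i(C_*)$ is spanned by the classes of maps $S^{i-1}\to F$. For $i\geq2$ every class is of this form.

A map $S^{i-1}\to F$ consists of a map $S^{i-1}\times BQ\to Y$ and an extension of its composite with $f$ over $D^i\times BQ$, with center $\varphi$. Attach this cell to $Y$. Then attach finitely many ordinary cells over $X$, so that the result is connected with fundamental group $\pi_1X$, and complete. The new map $f$ is injective by Lemma~\ref{l:orbi}.

By Lemma~\ref{l:maps}(a), the new cell contributes $D^i\times(BQ)^{BR}$ to $Y^{BR}$. So nothing changes over the subgroups already treated. The space $I_Y$ acquires $D^i\times\G_\Gamma$, and $D_Y$ acquires the free cell $D^i\times\Gamma$. The auxiliary ordinary cells do not affect $I_Y$ if $Q\neq1$. If $Q=1$ they are not needed, because then $H_0(C_*)=H_1(C_*)=0$ and we only attach cells with $i\ge2$. In all cases, $C_*$ is replaced by the cone of the chosen map $\Fp\Gamma[i]\to C_*$.

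Choose $n\ge2$ such that $C_*$ has a projective model in degrees at most $n$. Kill its homology in degrees $0,\dots,n-1$ successively. The resulting complex is a finitely generated projective module in degree $n$. This module is stably free, since we started with $[C_*]=0$, and so it is free by the Krull--Schmidt theorem. Attaching cells for a basis makes $D_Y\to D_X$ an equivalence. Thus $f$ is now an equivalence at $\varphi$.

The last subgroup is the trivial one. Once it has been treated, $f$ is an equivalence from an orbicomplex to $X\times\mathbb S^m$, for some $m$.
\end{proof}

\section{Kernels and quotients}\label{s:quot}

\begin{defi}\label{d:family}
A \emph{strongly closed family} $K$ on a space $X$ assigns a subgroup $K(\varphi)\le Q$ to each homotopy class $\varphi\colon BQ\to X$, in such a way that
\[
K(\varphi\circ B\rho)=\rho^{-1}K(\varphi)\quad\text{for every homomorphism }\rho\colon R\to Q.
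\]
The \emph{kernel} of a map $g$ from $X$ to a test space is the family $\varphi\mapsto\ker(g\varphi)$.
\end{defi}

Kernels are strongly closed families by Proposition~\ref{p:zab}. Taking $\rho$ inner shows that $K(\varphi)$ is always normal. Families can be intersected, and they can be pulled back along maps.

\begin{example}\label{e:fusion}
The space $B\F$ is Noetherian, and every map $BQ\to B\F$ comes from a homomorphism $Q\to S$, unique up to $\F$-conjugacy \cite[Theorem 4.4 and Section 5]{BLO}. So $B\F$ is bounded. Evaluation at the inclusion $\Theta\colon BS\to B\F$ identifies strongly closed families with strongly $\F$-closed subgroups of $S$.
\end{example}

It is shown in \cite[Section 3]{CCG} that every strongly $\F$-closed subgroup is the kernel of some map. We need a universal such map.

\begin{theorem}\label{t:quotient}
Let $K$ be a strongly closed family on a bounded Noetherian space $X$. There exist a bounded Noetherian space $X/K$ and a map $q\colon X\to X/K$ with kernel $K$ such that, for every test space $Z$,
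\[
q^*\colon\map(X/K,Z)\longrightarrow\map(X,Z)
\]
is an equivalence onto the components of the maps whose kernel contains $K$. If $K$ is total, then $H^*(X/K)$ is finite.
\end{theorem}
\begin{proof}
We first treat orbicomplexes, by induction. The quotient will be an orbicomplex with one cell $D^n\times B(Q/K(\chi))$ for each cell $\chi\colon BQ\to X$. The map $q$ will be the projection on each cell, and it will be surjective on $\pi_1$.

Let $X=\pc{(Y^+)}$ be an elementary extension of $Y$, with first cell $\chi\colon BQ\to X$ attached along $\alpha$. Put $N=K(\chi)$, and let $q_Y\colon Y\to Y/K$ be the quotient by the restriction of $K$. Every slice of $q_Y\alpha$ has kernel $N$. By Proposition~\ref{p:zab}, $q_Y\alpha$ factors through a map
\[
\bar\alpha\colon S^{n-1}\times B(Q/N)\to Y/K
\]
with injective slices. Attach a cell to $Y/K$ along $\bar\alpha$, and then attach the images of the ordinary cells of $Y^+$. The resulting space receives a map from $Y^+$ that is surjective on $\pi_1$. So its $p$-completion $X/K$ is an elementary extension of $Y/K$.

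By Lemma~\ref{l:orbi}, every map $BR\to X$ factors through a cell, and the cells of $X/K$ are injective. Hence $\ker q=K$.

For a test space $Z$, the space $\map(X,Z)\simeq\map(Y^+,Z)$ is an iterated homotopy pullback, and so is $\map(X/K,Z)$. By induction and Proposition~\ref{p:zab}, the comparison map is an inclusion of components on each term. So $q^*$ is an inclusion of components. Its image consists of the maps $g$ such that $\ker(g|_Y)$ contains the restriction of $K$ and $\ker(g\chi)\ge N$. By Lemma~\ref{l:orbi}, this says that $\ker g$ contains $K$. If $K$ is total, all cells of $X/K$ are ordinary, and $H^*(X/K)$ is finite.

In general, Theorem~\ref{t:cells} gives an orbicomplex $Y$ and pointed maps $i\colon X\to Y$ and $r\colon Y\to X$ with $ri\simeq\mathrm{id}$. Let $q_Y\colon Y\to\bar Y$ be the quotient by $r^*K$. The map $q_Yir$ also has kernel $r^*K$. So there is a pointed map $e\colon\bar Y\to\bar Y$, unique up to homotopy, with $eq_Y\simeq q_Yir$. By uniqueness $e^2\simeq e$.

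Pointed homotopy idempotents of connected spaces split. We thus obtain a retract $X/K$ of $\bar Y$, with maps $\bar\imath$ and $\bar r$ such that $\bar\imath\bar r\simeq e$ and $\bar r\bar\imath\simeq \mathrm{id}$. Put $q=\bar rq_Yi$. Then $\bar\imath q\simeq q_Yi$ and $qr\simeq\bar rq_Y$. So $q$ is a retract of $q_Y$, and it inherits all the stated properties.
\end{proof}

We write $\underline X$ for the quotient of $X$ by the total family. It plays the role of an orbit space; see Example~\ref{e:borel}.

\begin{coro}\label{c:acyclic}
A bounded Noetherian space $X$ is $\bz$-acyclic if and only if it is $p$-torsion and $\underline X\simeq*$. In that case every test space is $\Sigma X$-null, and a map from $X$ to a test space is null if and only if its kernel is total.
\end{coro}
\begin{proof}
If $\underline X\simeq *$, the last assertions restate Theorem~\ref{t:quotient}. Suppose that $X$ is $\bz$-acyclic. Then it is $p$-torsion. The space $\underline X$ has finite cohomology, so it is $\bz$-null and $q\colon X\to\underline X$ is null. By the universal property, the identity of $\underline X$ is null.

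For the converse, let $Z=P_{\bz}X$, which is $p$-torsion. The map $X\to B\pi_1Z$ has total kernel, so it is null and $Z$ is simply connected. By Recollection~\ref{r:basic}(b), $\pc Z$ is $\bz$-null. So $X\to\pc Z$ has total kernel and is null. Therefore $Z\to\pc Z$ is null, and $Z\simeq*$.
\end{proof}

The space $B\F$ is $p$-torsion, and maps from it with kernel $S$ are null \cite[Theorem 3.3]{CCG}. Hence $\underline{B\F}\simeq*$, and $B\F$ is $\bz$-acyclic.

\section{Cellular properties of bounded Noetherian spaces}\label{s:main}

\begin{defi}
For spaces $A$ and $X$, let $Cl_X(A)$ be the smallest strongly closed family $K$ on $X$ such that $K(h\psi)=Q$ for all $\psi\colon BQ\to A$ and all $h\colon A\to X$.
\end{defi}

Under the bijection of Example~\ref{e:fusion}, $Cl_{B\F}(BP)$ corresponds to $Cl_\F(P)$.

\begin{theorem}\label{t:main}
Let $X$ and $A$ be bounded Noetherian spaces. Assume that $A$ is $\bz$-acyclic and not simply connected, for instance $A=BP$ with $P\ne1$ a finite $p$-group.
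\begin{enumerate}[(a)]
\item $X$ is $A$-cellular if and only if $X$ is $\bz$-acyclic and $Cl_X(A)$ is total.
\item There is a homotopy fiber sequence $\pc{CW_A(X)}\to X\to X/Cl_X(A)$.
\end{enumerate}
\end{theorem}

Before the proof, we derive the version for integral cohomology.

\begin{coro}\label{c:integral}
Let $X$ be a connected nilpotent space of finite type such that the ring $H^*(X;\Z)$ is finitely generated, and let $P\neq 1$ be a finite $p$-group. Then $X$ is $BP$-cellular if and only if $X$ is $\bz$-acyclic and $Cl_X(BP)$ is total.
\end{coro}
\begin{proof}
Both conditions imply that $X$ is $p$-torsion. So it suffices to show that a $p$-torsion $X$ as in the statement is bounded Noetherian. Its homotopy groups are finite $p$-groups, and $H^*X$ is a finite module over $H^*(X;\Z)$. Thus $X$ is Noetherian. Moreover, some $p^e$ annihilates $\tilde H^*(X;\Z)$.

For a subgroup $BQ\to X$, Lemma~\ref{l:maps}(c) shows that $H^*BQ$ is finite over $H^*(X;\Z)$. The ranks of elementary abelian subgroups are therefore bounded by the Krull dimension of $H^*X$. If $Q=\Z/p^m$, some integral class of positive degree $2j$ must restrict to a generator of $H^{2j}(BQ;\Z)\cong\Z/p^m$, so $m\le e$. Hence abelian subgroups have bounded order. A maximal abelian normal subgroup of a finite $p$-group is its own centralizer, so all subgroups have bounded order.
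\end{proof}

Let $X'$ be the homotopy cofiber of the evaluation $\bigvee_{[A,X]_*}A\to X$, and put $Z_A=P_{\Sigma A}X'$. Chach\'olski's theorem \cite[Theorem 20.5]{Cha} provides a homotopy fiber sequence
\begin{equation}\label{eq:cha}
CW_A(X)\longrightarrow X\longrightarrow Z_A.
\end{equation}
In particular, $X$ is $A$-cellular if and only if $Z_A\simeq *$. If $A$ and $X$ are $p$-torsion, so is $Z_A$.

\begin{lemma}\label{l:corep}
Let $X$ and $A$ be bounded Noetherian, with $A$ $\bz$-acyclic. For every test space $Z$, the map $[Z_A,Z]_*\to[X,Z]_*$ is injective. Its image consists of the maps whose kernel contains $Cl_X(A)$.
\end{lemma}
\begin{proof}
By Corollary~\ref{c:acyclic}, $Z$ is $\Sigma A$-null. So $\map_*(Z_A,Z)\simeq\map_*(X',Z)$. This is the fiber of $\map_*(X,Z)\to\prod\map_*(A,Z)$ over a point of a contractible component. It therefore consists of the components of those $g$ with $gh$ null for all $h\colon A\to X$. By Corollary~\ref{c:acyclic} again, $gh$ is null if and only if its kernel is total.
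\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The group $\pi_1Z_A$ is a quotient of $\pi_1X$, so it is a finite $p$-group. By Recollection~\ref{r:basic}(d), $Z_A$ is $\Sigma\bz$-null, and hence so is its universal cover. The $p$-completion of this cover is the universal cover of $\pc{(Z_A)}$, and it is $\Sigma\bz$-null by Recollection~\ref{r:basic}(b). Thus $\pc{(Z_A)}$ is a test space.

By Lemma~\ref{l:corep} and Theorem~\ref{t:quotient}, the maps $X\to\pc{(Z_A)}$ and $X\to X/Cl_X(A)$ have the same universal property among pointed maps to test spaces. Hence $\pc{(Z_A)}\simeq X/Cl_X(A)$ under $X$. Completing \eqref{eq:cha} proves (b).

If $X$ is $A$-cellular, then it is $\bz$-acyclic because $A$ is. Also $X/Cl_X(A)\simeq*$, so the kernel $Cl_X(A)$ of the quotient map is total. Conversely, the two conditions give $\pc{(Z_A)}\simeq\underline X\simeq*$. Then $Z_A$ is simply connected, mod $p$ acyclic and $p$-torsion, so it is contractible.
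\end{proof}

\section{Cellularity with respect to other spaces}\label{s:other}
We now allow $A$ to be simply connected, or not to be $\bz$-acyclic.

\begin{theorem}\label{t:general}
Let $X$ and $A$ be $p$-torsion bounded Noetherian spaces, with $A$ $(n-1)$-connected and $\pi_nA\neq1$. If $n>1$, assume that some suspension of $\bz$ is $A$-acyclic. Then $X$ is $A$-cellular if and only if the following hold.
\begin{enumerate}[(i)]
\item $X$ is $(n-1)$-connected, and $\pi_nX$ is generated by the images of $\pi_nA$ under pointed maps $A\to X$.
\item If $A$ is $\bz$-acyclic, then so is $X$, and $Cl_X(A)$ is total.
\end{enumerate}
\end{theorem}

Together with Example~\ref{e:fusion} and Proposition~\ref{p:abelian} below, this gives a criterion for a pair of fusion systems.

\begin{coro}\label{c:two}
Let $\F$ and $\E$ be saturated fusion systems over $S$ and $T\neq1$, and let $\pi_nB\E$ be the first nontrivial homotopy group of $B\E$. Assume that $n=1$, or that $T$ is abelian and $\Hom(\Aut_\E(T),\Fp^\times)=1$. Then $B\F$ is $B\E$-cellular if and only if the following hold.
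\begin{enumerate}[(i)]
\item $B\F$ is $(n-1)$-connected, and $\pi_nB\F$ is generated by the images of $\pi_nB\E$.
\item No proper strongly $\F$-closed subgroup of $S$ contains the images of all $\rho\colon T\to S$ for which $\Theta\circ B\rho$ extends to $B\E$.
\end{enumerate}
\end{coro}

The proof of the theorem uses a periodicity argument in the style of Bousfield \cite{Bou}.

\begin{lemma}\label{l:post}
Let $Z$ be a simply connected $p$-torsion space. Assume that $Z$ is $\Sigma^k\bz$-null for some $k$, and $F$-null for some noncontractible, simply connected, finite $p$-torsion complex $F$. Then $\pi_iZ=0$ for large $i$.
\end{lemma}
\begin{proof}
Consider the finite $p$-torsion spectra $F'$ such that $Z$ is null with respect to all sufficiently high suspensions of $F'$, regarded as spaces. They form a nonzero thick subcategory. By \cite{HS}, it consists of the spectra of type at least $m$, for some $m\geq1$.

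Suppose that $m\ge2$. By \cite{HS}, there is a complex $F'$ of type $m-1$ with a map $\Sigma^dF'\to F'$, $d>0$, whose cofiber has type $m$. After suspending $F'$ sufficiently often, $E=\map_*(F',Z)$ is $\bz$-null and $E\simeq\Omega^dE$. The base component $E_0$ is then a $\bz$-null infinite loop space. It is $p$-complete, since its homotopy groups have bounded exponent.

McGibbon's theorem \cite{McG} states that $\pc{(P_{\bz}E_0)}\simeq*$ for every connected infinite loop space $E_0$ with torsion fundamental group. So $E_0\simeq*$, and $F'$ belongs to our subcategory, a contradiction. Hence $m=1$. The mod $p$ homotopy groups of $Z$ thus vanish in large degrees, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Every $A$-cellular space is $(n-1)$-connected, so we may assume that $X$ is. The map $X'\to Z_A$ is an isomorphism on $\pi_i$ for $i\le n$. Therefore (i) says that $Z_A$ is $n$-connected. If $Z_A\simeq*$, then (i) holds, and (ii) follows from Lemma~\ref{l:corep} applied to $Z=X/Cl_X(A)$.

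Conversely, assume (i) and (ii). By the hypothesis, or by Recollection~\ref{r:basic}(d) if $n=1$, the space $Z_A$ is $\Sigma^k\bz$-null for some $k\ge1$. We claim that $\pi_iZ_A=0$ for large $i$.

Suppose first that $A$ is $\bz$-acyclic. By (ii), Lemma~\ref{l:corep} and Corollary~\ref{c:acyclic}, all maps from $Z_A$ to test spaces are null. The space $Z_1=P_{\Sigma\bz}Z_A$ is simply connected and $p$-torsion, and its completion is a test space. So $Z_1\to\pc{(Z_1)}$ is null, and $Z_1\simeq*$. By \cite[Theorem 7.2]{Bou}, for each $j\ge1$ the fiber of
\[
P_{\Sigma^{j+1}\bz}Z_A\longrightarrow P_{\Sigma^j\bz}Z_A
\]
is an Eilenberg--Mac Lane space. The claim follows, since $Z_A\simeq P_{\Sigma^k\bz}Z_A$.

Suppose next that $A$ is not $\bz$-acyclic. Then $\underline A\not\simeq*$ by Corollary~\ref{c:acyclic}. Let $M=M(\Z/p,k+2)$ be a Moore space, and let $E$ be the base component of $\map_*(M,Z_A)$. It is $p$-complete, $\bz$-null and $A$-null. All maps $A\to E$ have total kernel, so Theorem~\ref{t:quotient} gives $\map(\underline A,E)\simeq\map(A,E)\simeq E$. Hence $Z_A$ is $M\wedge\underline A$-null. The reduced integral homology of $M\wedge \underline A$ is finite and nonzero, so this space is a noncontractible finite complex up to homotopy. The claim follows from Lemma~\ref{l:post}.

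If $Z_A\not\simeq *$, let $\pi_mZ_A$ be its last nonzero homotopy group. It is $p$-torsion, and $m>n$. Since $H_n(A;\Z)$ is a nontrivial finite $p$-group,
\[
[\Sigma^{m-n}A,Z_A]_*\cong\Hom(H_n(A;\Z),\pi_mZ_A)\neq0.
\]
This is impossible, because $Z_A$ is $\Sigma A$-null.
\end{proof}

It remains to verify the hypothesis of Theorem~\ref{t:general} in the abelian case. As in the work of Harris and Kuhn on stable splittings \cite{HK}, we translate it into a statement about idempotents.

Let $\Lambda=\Z/p^s$. Let $W$ be a group of order prime to $p$ acting on $\Lambda^r$, $r\geq 1$, with determinant $1$ modulo $p$. For $N\ge r$, let $W$ act on the first $r$ coordinates of $\Lambda^N$, and let $e_i\in M_N(\Lambda)$ be the projection that kills the $i$-th coordinate. The monoid ring $\Z/p^2[M_N(\Lambda)]$ contains the idempotents
\[
\delta=\frac1{|W|}\sum_{w\in W}[w]-[e_1\cdots e_r],\qquad \varepsilon=\prod_{i=1}^N(1-[e_i]).
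\]

\begin{lemma}\label{l:idem}
For large $N$, the two-sided ideal generated by $\delta$ contains $\varepsilon$.
\end{lemma}
\begin{proof}
Otherwise $\varepsilon$ is a nonzero idempotent in the finite quotient ring, so there is a simple module $L$ with $\delta L=0$ and $\varepsilon L\ne0$. By \cite{HK}, the simple modules factor through $\Fp[M_N(\Fp)]$. They are the restrictions of the simple polynomial $GL_N$-modules $L(\lambda)$ with $0\le\lambda_i-\lambda_{i+1}\le p-1$, where $\lambda_{N+1}=0$. As $\varepsilon L\neq0$, some weight of $L=L(\lambda)$ has no zero coordinate. Hence $\sum\lambda_i\geq N$.

We claim that, for large $N$, $\lambda$ has $r$ positive parts $\mu_1\ge\dots\ge\mu_r$ forming an arithmetic progression with difference
\[
b=(p^2-1)\sum_{i\in I}p^{2i}
\]
for some finite, possibly empty, set $I$. By the Hales--Jewett theorem \cite{HJ}, there is an $h$ such that every $(p-1)$-coloring of $\{0,\dots,r-1\}^h$ has a monochromatic combinatorial line. Take $N>r^3p^{4h}$. If $\lambda_1\le rp^{2h}$, some positive part occurs $r$ times, and we take $I=\emptyset$. Otherwise, color a word $u$ by the least $c\in\{1,\dots,p-1\}$ for which $c+(p^2-1)\sum_{i=0}^{h-1}u_ip^{2i}$ is a part of $\lambda$. Such a $c$ exists because consecutive parts differ by at most $p-1$. A monochromatic line gives the claim.

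Permute the coordinates of $\lambda$ so that it begins with $\mu$, and let $v\in L$ be a nonzero vector of this weight. Adding a positive multiple of a positive root of $GL_r$ increases the Euclidean norm of the weight, which is already maximal. So $v$ is a highest weight vector for $GL_r$. The $GL_r$-module $L'$ that it generates is homogeneous of positive degree, hence killed by $[e_1\cdots e_r]$, and it has $L(\mu)$ as a quotient.

The base $p$ expansion of $b$ has $2|I|$ digits equal to $p-1$, and its other digits are zero. By Steinberg's tensor product theorem, the restriction of $L(\mu)$ to $SL_r(\Fp)$ is $\mathrm{St}^{\otimes2|I|}$. This module has nonzero invariants, since the Steinberg module $\mathrm{St}$ is self-dual. As $p\nmid|W|$, it follows that $(L')^W\neq0$. Thus $\delta L\ne0$, a contradiction.
\end{proof}

\begin{prop}\label{p:abelian}
Let $\E$ be a saturated fusion system over a nontrivial abelian $p$-group $T$, and assume that $W=\Aut_\E(T)$ satisfies $\Hom(W,\Fp^\times)=1$. Then some suspension of $\bz$ is $B\E$-acyclic.
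\end{prop}
\begin{proof}
The order of $W$ is prime to $p$, and $B\E\simeq\pc{B(T\rtimes W)}$. The group $T$ is a direct product of $W$-invariant homocyclic subgroups. Let $T_0\cong\Lambda^r$ be one of them, and choose $N$ as in Lemma~\ref{l:idem} for the dual action of $W$ on $\Hom(T_0,\Lambda)$.

Let $Z$ be a pointed $B\E$-null space, and put $E=\map_*(M(\Z/p,3),Z)$. Since $T_0\rtimes W$ is a retract of $T\rtimes W$, the space $E$ is $B(T_0\rtimes W)$-null. For $j\ge1$, the group $\Pi=\pi_j\map(B\Lambda^N,E)$ is a module over $\Z/p^2[M_N(\Lambda)]$, with matrices acting through their transposes. Write $\Lambda^N=T_0\times\Lambda^{N-r}$. As $p\nmid|W|$, we have
\[
\Pi^W\cong\pi_j\map\bigl(B(T_0\rtimes W)\times B\Lambda^{N-r},E\bigr)\cong\pi_j\map(B\Lambda^{N-r},E).
\]
That is, $\delta\Pi=0$. By Lemma~\ref{l:idem}, the group $\varepsilon\Pi=\pi_j\map_*((B\Lambda)^{\wedge N},E)$ vanishes.

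Hence $M(\Z/p,4)\wedge(B\Lambda)^{\wedge N}$ is $B\E$-acyclic. By extensions and a telescope, so is
\[
M(\Z/p^\infty,4)\wedge(B\Lambda)^{\wedge N}\simeq\Sigma^5(B\Lambda)^{\wedge N}.
\]
By Recollection~\ref{r:basic}(c) and (d), so is $\Sigma^5(\bz)^{\wedge N}$. Finally, consider the Hopf fibration
\[
\Sigma\bz\wedge\bz\longrightarrow\Sigma\bz\longrightarrow K(\Z/p,2).
\]
Its base is a retract of $SP^\infty(\bz\wedge\bz)$, so $\Sigma\bz$ is $\bz\wedge\bz$-acyclic. Applying this $N-1$ times shows that $\Sigma^{N+4}\bz$ is $B\E$-acyclic.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}\label{e:borel}
Let $G$ be a finite group and $M$ a finite $G$-complex such that $M_{hG}$ is connected and $H^1(M_{hG})=0$. Then $X=\pc{(M_{hG})}$ is simply connected, and it is Noetherian by \cite{Qui}. The space $M_{hG}$ is built from finitely many cells $D^n\times BG_\sigma$. By Lemma~\ref{l:maps}(a), every map $BQ\to X$ factors through some $\pc{(BG_\sigma)}$, so $X$ is bounded. Applying Corollary~\ref{c:acyclic} to each $\pc{(BG_\sigma)}$ shows that $\pc{(M/G)}$ has the universal property of $\underline X$; compare \cite{Flo}. If $M/G$ is mod $p$ acyclic, the reduced integral homology groups of $M_{hG}$ are finite, so $X$ is $p$-torsion. Therefore $X$ is $BP$-cellular if and only if $M/G$ is mod $p$ acyclic and $Cl_X(BP)$ is total.

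This applies to $\pc{B\Gamma}$ when $\Gamma$ is $p$-perfect, virtually torsion free, and has a cocompact classifying space for proper actions. For $\Gamma=SL_3(\Z)$ the orbit space is contractible, and each maximal finite subgroup is isomorphic to $\Sigma_4$ or is dihedral of order $12$ \cite{Sou}. The Sylow subgroups of these groups are generated by elements of prime order. Hence $\pc{BSL_3(\Z)}$ is $\bz$-cellular for $p=2$ and $p=3$.
\end{example}

\begin{example}
Let $p=2$ and $m\ge4$. The Sylow $2$-subgroup $S$ of $A_m$ is generated by involutions, and each involution of $A_m$ is a product of commuting double transpositions. So a strongly closed subgroup that contains a double transposition is all of $S$. Moreover, $\pi_2(BA_4)^\wedge_2\to\pi_2(BA_m)^\wedge_2\cong\Z/2$ is onto, since the double cover of $A_m$ does not split over $A_4$. By Corollary~\ref{c:two}, $(BA_m)^\wedge_2$ is $(BA_4)^\wedge_2$-cellular.

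Now let $G=\mathbb F_8\rtimes\mathbb F_8^\times\le A_8$. A double transposition in $A_8$ is a product of two commuting fixed point free involutions, so condition (ii) of Corollary~\ref{c:two} holds for $G$ and $A_8$. But $BG^\wedge_2$ is $2$-connected and $(BA_8)^\wedge_2$ is not. Thus for simply connected $A$, strong closure alone does not decide cellularity.
\end{example}

\begin{example}\label{e:sharp}
Let $X=\Omega^\infty\Sigma^\infty M(\Z/p,1)$. Its homotopy groups are finite $p$-groups, and it is $\bz$-acyclic by \cite{McG}. By the Segal conjecture \cite{Car}, the stable cohomotopy of $BQ$ vanishes in positive degrees, so every map $BQ\to X$ is null. Thus $X$ has no nontrivial subgroups, and its only strongly closed family is the total one. However, $\pi_1Z_{BP}=\Z/p$, so $X$ is not $BP$-cellular for any $P$. Hence finite generation of the cohomology cannot be dropped from Theorem~\ref{t:main} or from Corollary~\ref{c:integral}.
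\end{example}

\end{document}
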